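# Ending Statistical Discrimination: The Quota Meets the Outcome Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** An affirmative action quota can sustain the discrimination it is meant to remove. We show that one change repairs it: require equal representation at each level of realized productivity among those promoted. When groups are ex-ante identical, this *stratified quota* eliminates every discriminatory equilibrium, whatever the investment technology and whatever the employer's information, attention costs or prejudice. It needs no data on rejected workers or on the employer's beliefs. No other constraint on the record of promotions removes all discriminatory equilibria while retaining all impartial ones. The remedy rests on a sharp inequality: in equilibrium, an observable distance between the groups' records measures unobservable discrimination up to a factor of $\sqrt2$.

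## 1 Introduction

We identify a policy that ends statistical discrimination and can be enforced from personnel records alone. The regulator looks at how promoted workers go on to perform. She requires that, at each level of performance, every group be represented in proportion to its size.

Since Arrow (1973) and Phelps (1972), economists have understood that equally able groups can be treated unequally by a rational employer. Finding a remedy has proved harder. Coate and Loury (1993) show that an ordinary quota can produce *patronizing* equilibria, in which one group faces a lower standard and therefore invests less. Echenique and Li (2022), henceforth EL, let the employer choose what to learn about two competing workers. Discrimination then arises from limited attention and can be the employer's most profitable equilibrium. In their model the quota works, but the result assumes two effort levels, two productivity levels, Shannon attention costs and a restriction on parameters.

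The remedies known to work more broadly ask much of the regulator. Blind evaluation requires control over what the employer sees. Equalized odds requires the productivity of workers who were turned down. The common identity rule of Zhu (2023) requires that the employer's beliefs be verifiable. When evaluation is subjective, as in EL, none of these is available. The regulator knows only who was promoted and how they performed. We call this information the *record*.

Our results carry three messages.

First, the record reveals discrimination. The Hellinger distance between two groups' records determines, up to a factor of $\sqrt2$, the combined gap in their treatment and their skills. The bound uses only the workers' incentives, so it holds however the employer behaves.

Second, the stratified quota eliminates all discriminatory equilibria. If the employer is unprejudiced and a mild condition on investment costs holds, the regulated equilibria are exactly the impartial equilibria of the unregulated game. This covers the models of Coate and Loury and of EL, with any number of groups, any investment technology and mixed strategies. The reason is simple. Wherever one group's investment puts more probability, equal representation forces that group's odds of promotion down. Two groups that invest differently would therefore gain, in total, by exchanging investments.

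Third, nothing weaker works. Every record that violates the stratified quota arises in a discriminatory equilibrium with an unprejudiced employer. Even under Shannon costs, a quota stratified by any coarser measure of performance fails. The ordinary quota succeeds in EL because effort there reduces the dispersion of productivity. When effort raises dispersion, the same quota creates discrimination.

## 2 Model

There are a principal and $n\ge2$ agents, each of whom stands for a group. Agent $i$ chooses an *investment*, which is a distribution $f_i$ on a finite set $\Theta$ of productivity levels. She pays $C(f_i)\in\mathbb R\cup\{+\infty\}$, where $+\infty$ marks an unavailable investment. Agents are ex-ante identical in that $C$ is common. Mixed strategies and i.i.d. private cost shocks are covered by letting $C(f)$ be the least expected cost of generating $f$. Productivities are drawn independently.

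At the same time, the principal chooses a *rule* $\pi$, which assigns to each productivity profile a lottery over sets of promoted agents. The rule combines what he learns with what he does. His payoff $W(\pi,\mathbf f)$ is an arbitrary function of the rule and the investment profile $\mathbf f$, equal to $-\infty$ for rules he cannot implement. He can always promote nobody.

Let $P_i(\theta)$ be the probability that $i$ is promoted when her productivity is $\theta$. It depends on $\pi$ and on the other agents' investments, but not on $f_i$. A promotion is worth one, so her payoff is
$$U_i=\langle f_i,P_i\rangle-C(f_i),$$
where $\langle\cdot,\cdot\rangle$ is the Euclidean inner product.

The regulator observes only the *record* $r=(r_1,\dots,r_n)$, where
$$r_i(\theta)=f_i(\theta)P_i(\theta)$$
is the probability that $i$ is promoted and has productivity $\theta$. For a group, this is a count per capita. A *policy* is a set $Q$ of permitted records. In an *equilibrium under $Q$*, each $f_i$ maximizes $U_i$, and $\pi$ maximizes $W(\cdot,\mathbf f)$ among the rules whose record under $\mathbf f$ lies in $Q$. The *unregulated game* permits every record.

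Two special cases are of particular interest.

**Testing.** Productivity is binary, and the principal decides on each agent separately after an exogenous test. This is the model of Coate and Loury, with group sizes entering $W$ as weights.

**Tournaments.** There are two agents, $m$ and $w$, and $\Theta\subset\mathbb R$. The principal takes an action $a\in\{m,w,\varnothing\}$ and earns $u_m=\theta_m$, $u_w=\theta_w$ or a vacancy value $u_\varnothing=v_0$. He pays the attention cost
$$\sum_a q_a\,c(\mu_a)-c(\mu).$$
Here $\mu=f_m\otimes f_w$ is the prior, $q_a$ is the probability of action $a$, and $\mu_a$ is the posterior given $a$. The function $c$ is continuous, convex and invariant to exchanging the agents. Such costs are called uniformly posterior separable (Caplin, Dean and Leahy, 2022). A *Shannon tournament* has $c(\mu)=\lambda\sum\mu\ln\mu$ with $\lambda>0$, and has $v_0<\min\Theta$. The model of EL is a Shannon tournament with $\Theta=\{0,1\}$ and two investments.

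## 3 Results

We first define the policies and our measure of discrimination. We then state the main results and describe the steps that prove them. All proofs are in Appendix A.

### 3.1 Preliminaries

The *headcount quota* requires that $\sum_\theta r_i(\theta)$ be the same for all $i$. *Outcome parity* requires that the $r_i$ be proportional, so that promoted members of all groups have the same productivity distribution. We study the two requirements together.

**Definition 1.** A record is *balanced* if $r_1=\dots=r_n$. The *stratified quota* permits exactly the balanced records.

The principal can always comply, if only by promoting nobody. Our results therefore do not rest on his having no permitted choice.

For two agents $i$ and $j$, define the *treatment gap* $T$, the *skill gap* $S$ and the *record gap* $H$ by
$$T_{ij}^2=\sum_\theta\big(\sqrt{f_i}+\sqrt{f_j}\big)^2\big(\sqrt{P_i}-\sqrt{P_j}\big)^2,$$
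$$S_{ij}^2=\sum_\theta\big(\sqrt{P_i}+\sqrt{P_j}\big)^2\big(\sqrt{f_i}-\sqrt{f_j}\big)^2,$$
$$H_{ij}^2=\sum_\theta\big(\sqrt{r_i}-\sqrt{r_j}\big)^2 .$$
Only $H_{ij}$, a Hellinger distance, is observable. We measure discrimination by $D_{ij}=(T_{ij}^2+S_{ij}^2)^{1/2}$.

**Definition 2.** An equilibrium is *impartial* if $D_{ij}=0$ for all $i,j$, and *discriminatory* otherwise.

Impartiality says two things. Agents have the same odds of promotion at every productivity level that either of them attains. They also attain with the same probability every level at which either can be promoted. This classifies the equilibria of EL as they do.

One part of one theorem uses the following condition.

**Assumption 1.** (i) If $f\ne g$ and $C(f)=C(g)<\infty$, then $C(\tfrac{f+g}2)<C(f)$. (ii) Whenever all agents choose the same investment, some rule that maximizes $W$ has a balanced record.

Part (i) holds if $C$ is strictly convex, or if distinct investments have distinct costs. Part (ii) says that the principal is unprejudiced. It holds under testing, where he faces the same problem for each group. It also holds in every tournament: $W$ is concave in $\pi$, so an optimal rule can be averaged with its mirror image.

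### 3.2 Main results

Our first theorem bounds what the regulator cannot see by what she can.

**Theorem 1.** *Let $\pi$ be any rule, and suppose that every agent best responds. Then for all $i$ and $j$,*
$$\sqrt2\,H_{ij}\le D_{ij}\le 2H_{ij}\qquad\text{and}\qquad |U_i-U_j|\le 4H_{ij}.$$
*The constants $\sqrt2$ and $2$ are best possible. In particular, an equilibrium is impartial if and only if its record is balanced.*

The second theorem gives the remedy.

**Theorem 2.** *For any $n$, $\Theta$, $C$ and $W$, the following hold under the stratified quota.*

1. *Every equilibrium is impartial and gives all agents the same payoff.*
2. *Every impartial equilibrium of the unregulated game remains an equilibrium.*
3. *Under Assumption 1 there are no other equilibria, and in each equilibrium all agents choose the same investment.*

By part 3, the quota does not bind in equilibrium. In a tournament with $C$ convex and continuous on a compact domain, an impartial equilibrium exists. To see this, apply Kakutani's theorem to a common investment and a symmetric rule.

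The third theorem shows that the remedy is unique, even if the regulator knows that she faces a tournament with an unprejudiced principal. She does not know which productivity levels are possible. A record is therefore any pair of finitely supported measures on $\mathbb R$ with total mass at most one, and a policy is any set of such pairs.

**Theorem 3.**

1. *Every unbalanced record arises in a discriminatory equilibrium of some unregulated tournament with two investments, in which each agent strictly prefers her own investment. If $r_m$ and $r_w$ are both positive at three or more levels, then $c$ can be taken strictly convex, with the principal's best response unique up to null states.*
2. *The stratified quota is the only policy that, in every tournament, admits no discriminatory equilibrium and retains every impartial one.*
3. *Fix a finite $\Theta\subset\mathbb R$ and a proper linear subspace $\Phi\subset\mathbb R^\Theta$ that contains the constants. Consider the policy that requires $\langle\phi,r_m\rangle=\langle\phi,r_w\rangle$ for all $\phi\in\Phi$. Some Shannon tournament on $\Theta$ has a discriminatory equilibrium under this policy, in which each agent strictly prefers her own investment.*

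Part 3 covers the headcount quota supplemented by any list of performance statistics, such as means or counts in performance bands. Unless the list determines the whole record, the policy fails.

Table 1 shows why both halves of the stratified quota are needed. It uses the model of EL, in which an agent has productivity one with probability $\bar\mu$ if she works and $\underline\mu$ if she shirks. In both rows, $m$ works and $w$ shirks.

**Table 1.** Records of two discriminatory equilibria, with $\lambda=.3$ and effort cost $.09$.

| Policy | $(\bar\mu,\underline\mu)$ | $r_m(1)$ | $r_w(1)$ | $r_m(0)$ | $r_w(0)$ |
|---|---|---|---|---|---|
| None | $(.8,.6)$ | .673 | .232 | .071 | .024 |
| Headcount quota | $(.4,.2)$ | .329 | .170 | .171 | .330 |

The first row has the success probabilities of EL's example. Although $m$ is promoted about three times as often as $w$, outcome parity holds: each is productive with probability $.905$ when promoted. In the second row, the headcounts are equal. The principal achieves this by favoring $w$ when the agents are equally productive, which weakens her incentive to work. Each equilibrium passes one test, and the stratified quota rules out both.

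### 3.3 Analysis

**Incentives.** Define
$$B_{ij}=\langle f_i-f_j,\;P_i-P_j\rangle .$$
This is the sum of what the two agents would lose if each, separately, copied the other's investment. The investment costs cancel from the sum.

**Lemma 1.** *(i) If $i$ and $j$ best respond, then $B_{ij}\ge0$. (ii) Let $n=2$, and suppose that a rule and investments $f_m,f_w$ have $B_{mw}>0$. Then there is a cost function, finite only at $f_m$ and $f_w$, under which each agent strictly prefers her own investment.*

**Records.** The next identity connects incentives to the data.

**Lemma 2.** *For any rule and any investments, $D_{ij}^2+2B_{ij}=4H_{ij}^2$ and $2B_{ij}\le D_{ij}^2$.*

With a balanced record, $B_{ij}=-D_{ij}^2/2$. Any discrimination then gives some agent a profitable deviation. This is the whole force behind Theorems 1 and 2.

**Equilibrium construction.** For Theorem 3 we work backward from a record. Let $\theta_1<\dots<\theta_L$ be the support of $r_m+r_w$. Add a level $\theta_0<\theta_1$ and take $v_0\in(\theta_0,\theta_1)$. For $t\in(0,1)^L$, define a rule $\pi^t$ as follows. It leaves the position vacant if both agents are at $\theta_0$. Otherwise it promotes the more productive agent, and resolves a tie at $\theta_k$ for $m$ with probability $t_k$.

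**Lemma 3.** *For each $t$ there are investments $f$ for $m$ and $g$ for $w$, continuous in $t$, under which $\pi^t$ has record $r$. Writing $f_k=f(\theta_k)$ and $g_k=g(\theta_k)$, they satisfy*
$$B_{mw}=\tfrac12(f_0-g_0)^2+\sum_{k\ge1}\big(t_k-\tfrac12\big)\big(f_k^2-g_k^2\big).\tag{1}$$
*When every $t_k=\frac12$, we have $f=g$ if and only if $r$ is balanced.*

A small bias in one $t_k$ thus makes $B_{mw}$ positive. The rule $\pi^t$ is optimal when information is free, but only because the principal is indifferent at ties. The next lemma removes that indifference.

**Lemma 4.** *Suppose that $f\ne g$, and that both are positive at three or more of the levels $\theta_1,\dots,\theta_L$. Then for some symmetric, strictly convex $c$, the rule $\pi^t$ is the principal's unique best response to $(f,g)$, up to null states.*

**Shannon costs.** Let $\sigma(x)=1/(1+e^{-x})$. The *logit rule with bias $\beta$* promotes $m$ with probability $\sigma\big((\theta_m-\theta_w)/\lambda+\beta\big)$, and promotes $w$ otherwise.

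**Lemma 5.** *In a Shannon tournament, suppose that a logit rule satisfies the headcount quota under $(f,g)$. Then it is the unique best response under that quota, up to null states.*

To prove part 3 of Theorem 3, we take any imbalance that the policy cannot detect. We then construct an equilibrium of the headcount quota whose record is unbalanced in exactly that direction.

## 4 Implications and discussion

**When the ordinary quota works.** Coate and Loury find that quotas can backfire, while EL find that they do not. The next result locates the dividing line within the tournament model. For an investment $h$, let $X_h$ be the absolute difference between two independent draws from $h$. By *dominates* we mean first-order stochastic dominance between distinct distributions.

**Proposition 1.** *Consider a Shannon tournament with two full-support investments $\bar f$ and $\underline f$, where $\bar f$ dominates $\underline f$ and costs more.*

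1. *If $X_{\underline f}$ dominates $X_{\bar f}$, then agents invest equally in every equilibrium under the headcount quota.*
2. *If $X_{\bar f}$ dominates $X_{\underline f}$, then agents invest equally in every unregulated equilibrium. Yet for every $\lambda$ and an open interval of investment costs, the headcount quota has a discriminatory equilibrium whose rule is biased toward the agent who invests less.*

With binary productivity, the first case is $\bar\mu+\underline\mu>1$, the assumption in EL's Theorem 3. The second is $\bar\mu+\underline\mu<1$. The ordinary quota is thus safe when effort averts rare failures, and can cause discrimination when effort produces rare successes. The stratified quota works in both cases.

**Noisy performance ratings.** Suppose the regulator sees only a rating $y$ of each promoted worker. The rating is drawn from a finite distribution $R(y\mid\theta)$ that is common to all groups, and she requires equal representation at each rating.

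**Corollary 1.** *For a given finite $\Theta\subset\mathbb R$, this policy eliminates discrimination for all $C$ and $W$ if and only if the matrix $R$ has rank $|\Theta|$. Otherwise it fails in some Shannon tournament.*

In the binary models of Coate and Loury and of EL, any informative rating is enough.

**Other sources of discrimination.** Theorem 1 places no restriction on the rule. It applies when the principal has a taste for one group, holds mistaken beliefs, finds one group harder to evaluate, or commits to his rule in advance. It also extends to any measurable $\Theta$, as does Theorem 2. One replaces sums by integrals against a measure dominating the agents' investments.

**Limits of the results.** The groups must have the same investment opportunities, or nearly so (Section 5). If their costs differ substantially, the quota may bind and be expensive. Investment must affect the principal's information only through $\theta$, so any credential he observes has to be included in $\theta$. Performance must be measured in the same way for all groups. Finally, the quota does not choose among impartial equilibria. EL show that a principal may prefer a discriminatory equilibrium to the impartial one, so he need not adopt the quota voluntarily.

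## 5 Extension: Imperfect enforcement and transition

The conclusions weaken gradually when groups differ slightly or when the quota is enforced by a fine. Write $\pi^\varnothing$ for the rule that promotes nobody.

**Proposition 2.** *Suppose that the agents' cost functions have a common domain, on which any two differ by at most $\eta$.*

1. *Whenever agents best respond, $D_{ij}^2\le4H_{ij}^2+4\eta$.*
2. *Suppose that the principal is unconstrained but pays a fine $M\sum_{i<j}H_{ij}^2$, and that $W(\pi,\mathbf f)-W(\pi^\varnothing,\mathbf f)\le V$ always. Then $D_{ij}^2\le 4V/M+4\eta$ in every equilibrium.*

In a tournament one can take $V=\max\{\max\Theta-v_0,0\}$. A single fine then limits discrimination uniformly over all investment technologies and attention costs.

The quota also works away from equilibrium. Let $C$ be convex, with subdifferential $\partial C$. Suppose investments move in the direction of higher payoff: each $f_i$ is absolutely continuous in time and, almost everywhere,
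$$\dot f_i\in P_i-\partial C(f_i).$$

**Proposition 3.** *Along any such path on which the record is always balanced,*
$$\int_0^\infty D_{ij}^2\,dt\le\|f_i(0)-f_j(0)\|^2\le2 .$$
*If $C$ is $\kappa$-strongly convex, then $\|f_i(t)-f_j(t)\|\le e^{-\kappa t}\|f_i(0)-f_j(0)\|$.*

Cumulative discrimination is therefore bounded, whatever the initial inequality and however the principal chooses to comply.

## 6 Related literature

**Statistical discrimination and its remedies.** Fang and Moro (2011) and Onuchic (2025) survey the field. Our closest predecessors are the quota theorem of EL and the common identity theorem of Zhu (2023). We take from them our standard of success, which is that regulated equilibria coincide with impartial unregulated ones. Zhu's model has binary productivity and exogenous signals, and his rule conditions on the employer's beliefs. To our knowledge, no policy based only on the record was known to meet this standard in general, and the policies that do so had not been characterized.

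**Algorithmic fairness.** In that literature, the headcount quota is called demographic parity, and outcome parity is predictive parity among those selected. Equalized odds (Hardt, Price and Srebro, 2016) imposes $P_i=P_j$ directly. Komiyama and Shimao (2018), Jung et al. (2020) and Patty and Penn (2023) study its effect on incentives. It cannot be checked when outcomes are seen only for those selected, which is the selective labels problem of Lakkaraju et al. (2017). Chouldechova (2017) and Kleinberg, Mullainathan and Raghavan (2017) show that fairness criteria conflict when base rates differ. Our argument puts a conflict of this kind to use: when base rates differ, a balanced record forces unequal odds, and in a direction that no equilibrium can support.

**Tests for discrimination.** The outcome test is due to Becker (1957, 1993). Gaebler and Goel (2024) combine it with a comparison of selection rates. Under a monotone likelihood ratio condition on exogenous risk distributions, they show that the two tests are correct whenever they agree. Theorem 1 combines the same two kinds of data. It relies on optimal investment rather than on a distributional condition, and it bounds the size of discrimination.

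**Rational inattention and contests.** We use the logit characterization of Matějka and McKay (2015). Lemma 5 is a version of the result of Matveenko and Mikhalishchev (2021) that a quota shifts the logit by a constant. The cost function in Lemma 4 is built in the manner of the revealed preference arguments of Caplin and Dean (2015) and Denti (2022). Fosgerau, Sethi and Weibull (2023) study inattentive screening with investment. Drugov and Ryvkin (2017) study how bias affects the efforts of symmetric contestants.

## Appendix A. Proofs

### A.1 Preliminaries

In tournaments we write $f=f_m$, $g=f_w$ and $B=B_{mw}$. Fix a rule that always fills the position, and let $\Pi(h,h')$ be the probability that it promotes $m$ under investments $(h,h')$. Then
$$\langle f-g,P_m\rangle=\Pi(f,g)-\Pi(g,g),\qquad \langle f-g,P_w\rangle=\Pi(f,g)-\Pi(f,f).$$
For the logit rule with bias $\beta$, write $N_\beta(h)=\Pi(h,h)$. Since $\sigma(\beta+x)+\sigma(\beta-x)-1=\sinh\beta/(\cosh\beta+\cosh x)$, we obtain
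$$B=N_\beta(f)-N_\beta(g),\qquad N_\beta(h)=\frac12+\frac12\,\mathbb E\left[\frac{\sinh\beta}{\cosh\beta+\cosh(X_h/\lambda)}\right].\tag{2}$$

We use one published result, and only in Proposition 1. By Matějka and McKay (2015), every unregulated optimal rule in a Shannon tournament takes action $a$ with probability
$$\frac{q_ae^{u_a/\lambda}}{\sum_bq_be^{u_b/\lambda}}$$
in each state of positive probability, where $q$ maximizes $\mathbb E\ln\sum_bq_be^{u_b/\lambda}$ over probability vectors.

### A.2 Proofs of the lemmas

**Proof of Lemma 1.** Neither agent gains by copying the other if and only if
$$\langle f_i-f_j,P_j\rangle\le C(f_i)-C(f_j)\le\langle f_i-f_j,P_i\rangle .\tag{3}$$
The right end minus the left end is $B_{ij}$, which gives (i). For (ii), choose the cost difference strictly between the two ends. ∎

**Proof of Lemma 2.** At each $\theta$, let
$$x=(\sqrt{f_i}+\sqrt{f_j})(\sqrt{P_i}-\sqrt{P_j}),\qquad y=(\sqrt{f_i}-\sqrt{f_j})(\sqrt{P_i}+\sqrt{P_j}).$$
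Then $x+y=2(\sqrt{r_i}-\sqrt{r_j})$ and $xy=(f_i-f_j)(P_i-P_j)$. Also $\sum_\theta x^2=T_{ij}^2$ and $\sum_\theta y^2=S_{ij}^2$. Summing $x^2+y^2+2xy=(x+y)^2$ over $\theta$ gives the identity. Summing $2xy\le x^2+y^2$ gives the inequality. ∎

**Proof of Lemma 3.** Let $F_k$ and $G_k$ be the cumulative sums of $f$ and $g$. Under $\pi^t$, nobody is promoted at level $\theta_0$, and for $k\ge1$,
$$P_m(\theta_k)=G_{k-1}+t_kg_k,\qquad P_w(\theta_k)=F_{k-1}+(1-t_k)f_k .\tag{4}$$
Put $Z_k=1-\sum_{l>k}\big(r_m(\theta_l)+r_w(\theta_l)\big)$, so that $1=Z_L>\dots>Z_0\ge0$. Starting from $F_L=G_L=1$, we construct $F$ and $G$ downward while maintaining $F_kG_k=Z_k$.

For $k\ge1$, set $F_{k-1}=xF_k$ and $G_{k-1}=yG_k$ with $x,y\in[0,1]$. The record is correct at $\theta_k$ if and only if
$$\frac{r_m(\theta_k)}{Z_k}=(1-x)\big[y+t_k(1-y)\big],\qquad \frac{r_w(\theta_k)}{Z_k}=(1-y)\big[x+(1-t_k)(1-x)\big].$$
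The right sides add to $1-xy$. The system is therefore equivalent to its first equation together with $xy=z$, where $z=Z_{k-1}/Z_k\in[0,1)$.

The set $\{xy=z\}$ is an arc in the unit square from $(1,z)$ to $(z,1)$. When $z=0$, it consists of two edges of the square. Along the arc, the right side of the first equation increases strictly from $0$ to $1-z$. The left side lies in $[0,1-z]$, so there is exactly one solution. Uniqueness and compactness make it continuous in $t_k$. This constructs $f$ and $g$.

Suppose every $t_k=\frac12$. If $r$ is balanced, uniqueness gives $x=y$ at each step, so $f=g$. Conversely, if $f=g$, then (4) shows that $r$ is balanced.

Finally, let $E_k=F_k-G_k$. By (4), for $k\ge1$,
$$P_m(\theta_k)-P_w(\theta_k)=-\tfrac12(E_k+E_{k-1})+\big(t_k-\tfrac12\big)(f_k+g_k).$$
Multiply by $f_k-g_k=E_k-E_{k-1}$ and sum over $k\ge1$. The first terms telescope to $\frac12(E_0^2-E_L^2)=\frac12(f_0-g_0)^2$, which gives (1). ∎

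**Proof of Lemma 4.** Let $q_a$ and $\mu_a$ be the action probabilities and posteriors of $\pi^t$. Take $\mu_\varnothing$ to be the point mass at $(\theta_0,\theta_0)$, even if $q_\varnothing=0$. Let $\tau$ exchange the agents.

*Step 1: the vectors $\mu_m-\tau\mu_m$ and $\mu_w-\tau\mu_w$ are linearly independent.* At the state $(\theta_k,\theta_j)$ with $k>j$, they equal $f_kg_j/q_m$ and $-f_jg_k/q_w$. Neither vector is zero. If they were dependent, some $\rho$ would satisfy $f_kg_j=\rho f_jg_k$ for all $k>j$.

Let $\ell_1,\ell_2,\ell_3$ be the ratios $f/g$ at three increasing levels where both are positive. Then $\ell_2=\rho\ell_1=\ell_3$ and $\ell_3=\rho\ell_2$, so $\rho=1$. Hence $f_kg_j=f_jg_k$ for all $k$ and $j$. Summing over $j$ gives $f=g$, a contradiction.

*Step 2: the cost function.* By Step 1, there is a vector $\alpha$ with $\tau\alpha=-\alpha$ and $\langle\alpha,\mu_m\rangle=\langle\alpha,\mu_w\rangle=-1$. For $\varepsilon>0$, define
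$$c_0(\nu)=\max_a\big\{\langle u_a-\alpha,\nu\rangle+\varepsilon\|\nu-\mu_a\|^2\big\},\qquad c(\nu)=\max\{c_0(\nu),c_0(\tau\nu)\}.$$
The function $c$ is continuous, symmetric and strictly convex.

At each $\mu_a$, action $a$ is strictly better than the other two. For $a\in\{m,w\}$, the promoted agent is above $v_0$, is never worse than her rival, and is better with positive probability. For $a=\varnothing$, we have $v_0>\theta_0$. So for small $\varepsilon$, $c_0(\mu_a)=\langle u_a-\alpha,\mu_a\rangle$.

For $a\in\{m,w\}$, this value is $\langle u_a,\mu_a\rangle+1$, whereas $c_0(\tau\mu_a)=\langle u_a,\mu_a\rangle-1+O(\varepsilon)$. Also $\tau\mu_\varnothing=\mu_\varnothing$. Thus for small $\varepsilon$, $c(\mu_a)=\langle u_a-\alpha,\mu_a\rangle$ for all three actions.

*Step 3: optimality.* Take any rule, with action probabilities $q'_a$ and posteriors $\mu'_a$. By the definition of $c$, its payoff satisfies
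$$\sum_aq'_a\big[\langle u_a,\mu'_a\rangle-c(\mu'_a)\big]+c(\mu)\le\langle\alpha,\mu\rangle+c(\mu)-\varepsilon\sum_aq'_a\|\mu'_a-\mu_a\|^2 .$$
By Step 2, $\pi^t$ earns $\langle\alpha,\mu\rangle+c(\mu)$, so it is optimal. Any optimal rule must have $\mu'_a=\mu_a$ whenever $q'_a>0$, and hence $\sum_aq'_a\mu_a=\mu$. Subtracting the mirror image of this equation and using Step 1 gives $q'=q$. The rule therefore has the same joint distribution of states and actions as $\pi^t$. ∎

**Proof of Lemma 5.** Let $\tilde u_m=\theta_m+\lambda\beta/2$, $\tilde u_w=\theta_w-\lambda\beta/2$ and $\tilde u_\varnothing=v_0$. Replacing $u$ by $\tilde u$ does not change the payoff of any rule that satisfies the headcount quota.

Put $Z=\frac12e^{\tilde u_m/\lambda}+\frac12e^{\tilde u_w/\lambda}$. The logit rule takes action $a\in\{m,w\}$ with probability $e^{\tilde u_a/\lambda}/(2Z)$. It satisfies the quota, so $\mathbb E[e^{\tilde u_a/\lambda}/Z]=1$ for these two actions. Moreover $Z\ge e^{\min\Theta/\lambda}\cosh(\beta/2)>e^{v_0/\lambda}$, so $\mathbb E[e^{\tilde u_\varnothing/\lambda}/Z]<1$.

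Now take any rule $\pi'$ that satisfies the quota, with action probabilities $q_a$. By Jensen's inequality over the joint distribution of states and actions,
$$\frac{W(\pi',\mathbf f)}\lambda-\mathbb E\ln Z=\mathbb E\ln\frac{q_ae^{\tilde u_a/\lambda}}{Z\,\pi'_a}\le\ln\sum_aq_a\,\mathbb E\Big[\frac{e^{\tilde u_a/\lambda}}Z\Big]\le0 .$$
The logit rule attains zero. Any other optimum has $q_\varnothing=0$, and so $q_m=q_w=\frac12$. The second expression is then minus the expected Kullback–Leibler divergence of $\pi'$ from the logit rule. It vanishes only if the two rules agree almost surely. ∎

### A.3 Proofs of the theorems and propositions

**Proof of Theorem 1.** By Lemmas 1 and 2, $D_{ij}^2\le D_{ij}^2+2B_{ij}=4H_{ij}^2\le2D_{ij}^2$. This gives both bounds on $D_{ij}$.

Agent $j$ could choose $f_i$, so by the Cauchy–Schwarz inequality,
$$U_i-U_j\le\langle f_i,P_i-P_j\rangle\le\big\|\sqrt{f_i}(\sqrt{P_i}-\sqrt{P_j})\big\|\,\big\|\sqrt{f_i}(\sqrt{P_i}+\sqrt{P_j})\big\|\le2T_{ij}\le4H_{ij}.$$
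The same holds with $i$ and $j$ exchanged.

The constant $2$ is attained when only one investment is available and the rule has an unbalanced record, since then $B_{ij}=0$. For $\sqrt2$, let agents choose productivity $0$ at no cost or productivity $1$ at cost $\frac12$. Let the rule promote $i$ exactly when her productivity is $1$, and never promote $j$. Then $i$ chooses $1$ and $j$ chooses $0$, so $D_{ij}^2=2$ and $H_{ij}^2=1$. ∎

**Proof of Theorem 2.** Part 1 follows from Theorem 1 with $H_{ij}=0$. For part 2, an impartial equilibrium has a balanced record by Theorem 1. Its rule is therefore permitted, and remains optimal.

For part 3, take an equilibrium under the stratified quota and suppose that $f_i\neq f_j$. Since $T_{ij}=0$, the functions $P_i$ and $P_j$ agree on the union of the two supports. Since $S_{ij}=0$, they vanish wherever $f_i$ and $f_j$ differ. So $f_i$, $f_j$ and their average all give either agent the same probability of promotion. By (3), $C(f_i)=C(f_j)$. Assumption 1(i) then makes the average a profitable deviation, a contradiction.

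All agents thus choose the same investment. By Assumption 1(ii), some unconstrained optimal rule is permitted. The equilibrium rule does at least as well, so it is optimal without the constraint. The equilibrium is therefore an impartial equilibrium of the unregulated game. ∎

**Proof of Theorem 3.** *Part 1.* Let $r$ be unbalanced, and apply Lemma 3 with every $t_k=\frac12$. Then $f\ne g$. Both sum to one, so $f_k\ne g_k$ for some $k\ge1$. Move this one $t_k$ slightly, upward if $f_k>g_k$ and downward otherwise. By continuity, $f_k-g_k$ keeps its sign, and (1) gives $B>0$.

Lemma 1(ii) supplies a cost function under which each agent strictly prefers her own investment. The rule $\pi^t$ takes a best action in every state, so it is optimal when $c=0$. This is an equilibrium with record $r$, and it is discriminatory by Theorem 1. If $r_m$ and $r_w$ are both positive at three levels, then so are $f$ and $g$, and Lemma 4 gives the remaining claim.

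*Part 2.* The stratified quota has both properties by Theorem 2. Suppose that a policy $Q$ permits an unbalanced record. The equilibrium of part 1 with that record remains an equilibrium under $Q$, because its rule is permitted and is optimal among all rules.

Suppose instead that $Q$ forbids a balanced record. Lemma 3 with every $t_k=\frac12$ generates that record with $f=g$. Let $f$ be the only available investment, and let $c=0$. This is an impartial equilibrium, and $Q$ removes it.

*Part 3.* Choose $d\ne0$ orthogonal to $\Phi$. Since $\Phi$ contains the constants, $\sum_\theta d(\theta)=0$. In this part, let $\theta_0<\dots<\theta_L$ denote the support of $d$, so that $L\ge1$. Normalize $d_0=1$. Both investments will be supported on these levels.

Let $p$ be a positive distribution on these levels. Take $g=p$ and $f=p+\delta$, where $\sum_k\delta_k=0$. Let $\Psi(\delta,\beta)=r_m-r_w$ under the logit rule with bias $\beta$:
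$$\Psi_k=f_k\sum_jg_j\,\sigma\Big(\frac{\theta_k-\theta_j}\lambda+\beta\Big)-g_k\sum_jf_j\,\sigma\Big(\frac{\theta_k-\theta_j}\lambda-\beta\Big).$$
This is a smooth map between spaces of dimension $L+1$, and $\Psi(0,0)=0$. Write $\sigma_{kj}=\sigma((\theta_k-\theta_j)/\lambda)$ and $\sigma'_{kj}=\sigma_{kj}(1-\sigma_{kj})$. The derivative $J$ of $\Psi$ at the origin is
$$J(\delta,\beta)_k=\delta_k\sum_jp_j\sigma_{kj}-p_k\sum_j\delta_j\sigma_{kj}+2\beta p_k\sum_jp_j\sigma'_{kj}.$$
By (2), $B$ is a smooth function of $(\delta,\beta)$ that vanishes when $\delta=0$ or $\beta=0$. Therefore
$$B=\Gamma(\delta,\beta)+O\big(\|(\delta,\beta)\|^3\big),\qquad\Gamma(\delta,\beta)=2\beta\sum_{k,j}\delta_kp_j\sigma'_{kj}.$$

Now let $\lambda\to0$ and let $p$ approach the point mass at $\theta_0$. Then $\sigma_{kj}$ tends to $1$, $\frac12$ or $0$ according as $k>j$, $k=j$ or $k<j$. So $J$ tends to the invertible map $(\delta,\beta)\mapsto(\beta/2,\delta_1,\dots,\delta_L)$, and $\Gamma$ tends to $\beta\delta_0/2$. The limit map sends $(d,2)$ to $d$, and the limit of $\Gamma$ equals $1$ at $(d,2)$. We can therefore fix $\lambda>0$ and a positive $p$ such that $J$ is invertible and $\Gamma(J^{-1}d)>0$.

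By the inverse function theorem, for small $s>0$ there is a point $(\delta,\beta)=sJ^{-1}d+o(s)$ with $\Psi(\delta,\beta)=sd$. For such $s$, $f$ is a positive distribution and
$$B=s^2\,\Gamma(J^{-1}d)+o(s^2)>0 .$$
Lemma 1(ii) supplies a cost function that gives both agents strict incentives.

Since $r_m-r_w=sd$ is orthogonal to $\Phi$, the rule satisfies the policy, and in particular the headcount quota. By Lemma 5, it is optimal among all rules that satisfy the headcount quota. It is thus optimal among those that satisfy the policy. The resulting equilibrium has an unbalanced record, so it is discriminatory. ∎

**Proof of Proposition 1.** By symmetry, it is enough to consider $f=\bar f$ and $g=\underline f$. The probability that a logit rule promotes $m$ increases continuously from $0$ to $1$ with $\beta$. It exceeds $\frac12$ at $\beta=0$, because $\bar f$ dominates $\underline f$. By Lemma 5, the principal's best response under the headcount quota is therefore a logit rule with $\beta<0$.

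For $\beta<0$, the integrand in (2) is strictly increasing in $X_h$. In case 1 this gives $B<0$, and Lemma 1 rules out an equilibrium. In case 2 it gives $B>0$, so (3) holds strictly for an open interval of cost differences. These differences are positive, because $P_w$ is strictly increasing.

It remains to treat the unregulated game in case 2, using the result stated in Section A.1. Since $v_0<\min\Theta$, we have $q_\varnothing=0$. The objective is concave in $q_m$, and its derivative at $q_m=\frac12$ is
$$2\,\mathbb E\tanh\frac{\theta_m-\theta_w}{2\lambda}>0 .$$
Hence $q_m>\frac12$. If $q_m=1$, then $m$ is promoted in every state and will not pay for $\bar f$. Otherwise the rule is logit with $\beta=\ln(q_m/q_w)>0$. The integrand in (2) is then strictly decreasing in $X_h$, so $B<0$ and there is no such equilibrium. ∎

**Proof of Corollary 1.** The policy requires $\langle\phi,r_i\rangle=\langle\phi,r_j\rangle$ for every $\phi$ in the span $\Phi$ of the functions $R(y\mid\cdot)$. These functions sum to one, so $\Phi$ contains the constants. If $R$ has rank $|\Theta|$, the policy is the stratified quota and Theorem 2 applies. Otherwise part 3 of Theorem 3 applies. ∎

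**Proof of Proposition 2.** Adding the two agents' incentive constraints gives
$$B_{ij}\ge\big[C_i(f_i)-C_j(f_i)\big]+\big[C_j(f_j)-C_i(f_j)\big]\ge-2\eta .$$
Part 1 now follows from Lemma 2. For part 2, the principal could choose $\pi^\varnothing$ and pay no fine. In equilibrium we must therefore have $MH_{ij}^2\le V$, and part 1 completes the proof. ∎

**Proof of Proposition 3.** Write $\dot f_i=P_i-\xi_i$ with $\xi_i\in\partial C(f_i)$, and set $\kappa=0$ if $C$ is merely convex. Convexity gives $\langle f_i-f_j,\xi_i-\xi_j\rangle\ge\kappa\|f_i-f_j\|^2$. Since the record is balanced, Lemma 2 gives $2B_{ij}=-D_{ij}^2$. Almost everywhere, then,
$$\frac d{dt}\|f_i-f_j\|^2=2B_{ij}-2\langle f_i-f_j,\xi_i-\xi_j\rangle\le-D_{ij}^2-2\kappa\|f_i-f_j\|^2 .$$
Integrating gives the first claim, and Grönwall's inequality gives the second. ∎
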